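\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vm}{\mathbf m}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
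\newcommand{\bT}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\bC}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Stability and instability of flocks]{Stability and instability of flocks for Euler systems with non-local interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compactly supported flocks of the pressureless Euler system with self-propulsion, attraction--repulsion and alignment. For quadratic attraction and any Riesz repulsion more singular than the Newtonian one, we show that flocks are exponentially stable within the class of classical solutions with a vacuum free boundary. This holds in every dimension, without symmetry, and for arbitrarily weak alignment. In the class of dissipative weak solutions the answer is different. There is an explicit constant $\kappa_*$, equal to $1/4$ for Rayleigh friction, such that energy minimizing flocks are stable if the communication rate exceeds $\kappa_*$. In dimensions $N\ge2$ this constant is sharp: below it, we construct dissipative weak solutions that leave the flock at an exponential rate.
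\end{abstract}

\maketitle

\section{Introduction}\label{i}

A large group of self-propelled individuals is described, at the hydrodynamic level, by the system
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)&=\vr F(\vu)-\vr\nabla K*\vr
+\vr\int_{\R^N}\psi(x-y)\big(\vu(t,y)-\vu(t,x)\big)\vr(t,y)\dd y.\label{i2}
\end{align}
Here $F(v)=(1-H(|v|^2))v$ drives the individuals to a cruise speed, which we normalize to one. The potential $K$ is repulsive at short range and attractive at long range \cite{DCBC}, and $\psi$ is the communication rate of the Cucker--Smale alignment \cite{CS}. The basic patterns of the model are the \emph{flocks}
\[
\vr(t,x)=\mu(x-te),\qquad \vu=e,\qquad |e|=1,\qquad \nabla K*\mu=0\ \text{ on }\{\mu>0\}.
\]

Carrillo, Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite{CFGS} showed that systems of this type have infinitely many weak solutions, and that the energy inequality does not restore uniqueness in general. They also proved weak--strong uniqueness for \emph{dissipative} weak solutions, meaning those that satisfy this inequality, and suggested that this class might yield stability results. They left two problems open: the stability of flocks within the class of classical solutions, and the identification of classes of solutions suitable for this question. Their examples include the H\"older continuous flocks produced by quadratic attraction and Riesz repulsion, and the semicircle law.

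For a fixed number of particles, stability of flocks is studied in \cite{ABCB,CHM}; see \cite{HHK} for alignment combined with Rayleigh friction. At the hydrodynamic level, the damped one-dimensional Newtonian problem can be integrated along characteristics \cite{CCZ}. Large-time asymptotics under convexity assumptions, and for the one-dimensional Newtonian potential, are obtained in \cite{CCT,ST,CCKT}. Constant states are treated in \cite{CJ,MO}. For gases with pressure and attractive Riesz forces, compactly supported equilibria are studied by variational methods in \cite{CCCY}, and with viscosity in one dimension in \cite{CDWZ}. We are not aware of a published construction of global classical solutions near a Riesz flock. The force loses derivatives, the density vanishes like a fractional power at a free boundary, and the self-propulsion can increase the energy.

We answer both questions of \cite{CFGS} for this family of flocks.
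\begin{itemize}
\item Among classical solutions, flocks are exponentially stable, however weak the alignment is.
\item Among dissipative weak solutions, with $\psi\equiv\kappa$ and $N\ge2$, they are stable if $\kappa>\kappa_*$ and unstable if $\kappa<\kappa_*$, where
\begin{equation}\label{kappa}
\kappa_*=\max_{0\le r\le1}\frac{r\,(1-H(r^2))}{1+r}.
\end{equation}
\end{itemize}
Thus, for $0<\kappa<\kappa_*$, the same flock is stable in one class and unstable in the other. The threshold is invisible to linearization and does not depend on $K$. It compares the propulsion of an individual that moves \emph{against} the flock at speed $r$ with the alignment force $\kappa(1+r)$ acting on it. Counter-propagating groups are also known in physics to destabilize ordered phases \cite{Ben}.

The first result rests on an algebraic property of the Riesz energy. Dyda, Kuznetsov and Kwa\'snicki \cite{DKK} diagonalized a weighted fractional Laplacian by orthogonal polynomials on the ball; related formulas are used to compute equilibrium measures in \cite{GCO}. We observe that \emph{every} Taylor coefficient of the Lagrangian interaction energy is banded in this basis. This gives an elementary substitute for Bony's paraproducts \cite{Bo} that is valid up to the vacuum boundary. The use of spaces generated by a degenerate elliptic operator is familiar from the physical vacuum problem \cite{JM,IT}.

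The instability is obtained by the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}; see \cite{CFGS,LXX} for source terms. Here we must prescribe the effect of the oscillations on a nonlinear source, so we include both the propulsion force and its power in the differential inclusion.

Section \ref{m} contains the hypotheses and the statements. Sections \ref{p} and \ref{w} develop the polynomial calculus, which is applied to classical solutions in Section \ref{c}. Stability and instability of dissipative solutions are proved in Sections \ref{d} and \ref{u}.

\section{Preliminaries \& Main results}\label{m}

\subsection{Hypotheses}

The total mass is always one. We assume that
\begin{gather}
H\in C^\infty[0,\infty),\qquad H'\ge0,\qquad H(1)=1,\qquad H'(1)>0,\label{m1}\\
\psi\in C^\infty\cap L^\infty(\R^N),\qquad \psi(x)=\psi(-x)\ge0.\label{m2}
\end{gather}
Rayleigh friction corresponds to $H(Z)=Z$, for which $\kappa_*=1/4$. Except in Theorem \ref{T2}, the potential is
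\begin{equation}\label{m3}
K(x)=\frac\alpha2|x|^2+\beta g(x),\qquad g(x)=\frac{|x|^{2s-N}}{N-2s},\qquad \alpha,\beta>0,\quad 0<s<1,
\end{equation}
with $g=-\log|x|$ if $N=2s$. We put $\sigma=1-s$, so that $\nabla g(x)=-x|x|^{-N-2\sigma}$. The flock profile is
\[
\mu(x)=c\,(R^2-|x|^2)_+^{\sigma},
\]
and it minimizes the interaction energy $\cF[\vr]=\frac12\int\vr\,K*\vr$, see \cite{CV,BIK,CH}. For $N=1$ and $s=1/2$ this is the semicircle law.

Rescaling $t$ and $x$ by the same factor preserves \eqref{m1}--\eqref{m3} and multiplies $\psi$ and $\kappa_*$ by the same number. We therefore take $R=1$, and write $B$ for the open unit ball.

\subsection{Classes of solutions}

A \emph{classical solution} is a family of embeddings $\mathbf X(t,\cdot):\overline B\to\R^N$, of class $C^2$ in time with values in $C^m(\overline B)$, that satisfies
\begin{equation}\label{lag}
\partial_t^2\mathbf X=F(\partial_t\mathbf X)-(\nabla K*\vr)(\mathbf X)
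+\int_B\psi\big(\mathbf X-\mathbf X(y)\big)\big(\partial_t\mathbf X(y)-\partial_t\mathbf X\big)\mu(y)\dd y\quad\text{in }B,
\end{equation}
where $\vr(t)=\mathbf X(t)_\#\mu$. With $\vu(t,\mathbf X)=\partial_t\mathbf X$, this is \eqref{i1}, \eqref{i2} with a free boundary that moves with the fluid.

A \emph{weak solution} satisfies \eqref{i1}, \eqref{i2} and the initial conditions in the sense of distributions on $[0,T)\times\R^N$. The term $\vr\nabla K*\vr$ acts on a test function $\varphi$ as
\[
\frac12\iint\nabla K(x-y)\cdot(\varphi(x)-\varphi(y))\,\vr(x)\vr(y)\dd x\dd y.
\]
We require $\vr\ge0$, $\int\vr\dd x=1$, and local integrability in time of
\[
\int\vr\big(|\vu|^2+(1+|\vu|)|F(\vu)|\big)\dd x\qquad\text{and}\qquad
\int\vr\,\big(|K|+\min\{1,|\cdot|\}|\nabla K|\big)*\vr\dd x .
\]
As in \cite{CFGS}, a weak solution is \emph{dissipative} if, for a.e. $\tau$,
\begin{equation}\label{ei}
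\Big[\frac12\int\vr|\vu|^2+\cF[\vr]\Big]_{t=0}^{t=\tau}
\le\int_0^\tau\!\!\int\vr\,\vu\cdot F(\vu)
-\frac12\int_0^\tau\!\!\iint\psi(x-y)|\vu(x)-\vu(y)|^2\vr(x)\vr(y).
\end{equation}
The last factor $\frac12$ comes from symmetrization; with it, classical solutions satisfy \eqref{ei} as an equality. The mean velocity and the \emph{relative energy} are
\[
V(t)=\int\vr\vu\dd x,\qquad \cE(t)=\frac12\int\vr|\vu-V|^2\dd x+\cF[\vr]-\inf\cF.
\]

\subsection{Main results}

We begin with classical solutions.

\begin{Theorem}\label{T1}
Let $N\ge1$ and assume \eqref{m1}--\eqref{m3}. Suppose that $H$ is real analytic near $1$ and that $\psi\not\equiv0$ is real analytic. For every integer $m\ge2N+20$ there are $m'\ge m$ and $\ep_0,\omega,C>0$ with the following property. If $|e|=1$ and
\[
\mathfrak d:=\|\mathbf X_0-\id\|_{C^{m'}(\overline B)}+\|\mathbf X_1-e\|_{C^{m'}(\overline B)}\le\ep_0,
\]
then \eqref{lag} has a solution $\mathbf X\in C^2([0,\infty);C^m(\overline B))$ with $\mathbf X(0)=\mathbf X_0$ and $\partial_t\mathbf X(0)=\mathbf X_1$. It is unique in this class on every time interval $[0,T]$.

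Moreover, there are a unit vector $e_\infty$, a point $y_\infty$ and a $\mu$-preserving diffeomorphism $\Phi_\infty$ of $\overline B$ such that
\[
\|\mathbf X(t)-\Phi_\infty-y_\infty-te_\infty\|_{C^m}+\|\partial_t\mathbf X(t)-e_\infty\|_{C^m}\le C\mathfrak d\exp(-\omega t),
\]
and $|e_\infty-e|+|y_\infty|+\|\Phi_\infty-\id\|_{C^m}\le C\mathfrak d$.
\end{Theorem}

\begin{Remark}\
\begin{itemize}
\item The density, the velocity and the free boundary thus converge to those of a single flock. The Cucker--Smale rates $\kappa(1+|x|^2)^{-\gamma}$ and all Gaussians are admissible, with any positive amplitude.
\item Let $q$ be a small smooth perturbation of the quadratic function that defines $\mu^{1/\sigma}$, with $\int q_+^\sigma=1$. Then $q_+^\sigma$ is an admissible initial density. Indeed, straightening the boundary reduces it to $b\mu$ with $b$ close to $1$. Moser's deformation argument then applies with the tangent field $(\mathbb I-x\otimes x)\nabla J^{-1}(b-1)$, where $J$ is the operator \eqref{J}.
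\end{itemize}
\end{Remark}

For dissipative solutions and strong alignment, the potential is arbitrary.

\begin{Theorem}\label{T2}
Let $N\ge1$, assume \eqref{m1}, \eqref{m2}, and let $K\in C^1(\R^N\setminus\{0\})$ be even with $\inf\cF>-\infty$. Suppose that $\psi\ge\kappa>\kappa_*$. There are $\ep_0,C>0$, depending only on $N$, $H$ and $\kappa$, such that every dissipative weak solution with $\cE(0)+|V(0)-e|\le\ep_0$, where $|e|=1$, satisfies
\[
\cE(\tau)+\frac1C\int_0^\tau\!\!\int\vr|\vu-V|^2\le\cE(0),\qquad
|V(\tau)-e|\le C\big(\cE(0)+|V(0)-e|\big)
\]
for a.e. $\tau\in(0,T)$. If $T=\infty$, then $V(t)$ converges to a unit vector.
\end{Theorem}

\begin{Remark}\
\begin{itemize}
\item For the potential \eqref{m3}, expanding $\cF$ about its minimizer gives $\cF[\vr]-\inf\cF\ge c\|\vr-\mu(\cdot-y)\|_{\dot H^{-s}}^2$, where $y$ is the centre of mass. So Theorem \ref{T2} is orbital stability of the flock.
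\item The proof uses only \eqref{ei} and the balance of total momentum. It applies equally on the torus, and with a pressure whose potential is included in $\cF$.
\end{itemize}
\end{Remark}

The constant $\kappa_*$ cannot be lowered.

\begin{Theorem}\label{T3}
Let $N\ge2$, assume \eqref{m1}--\eqref{m3}, and suppose that $\min_{\overline B}\psi*\mu<\kappa_*$. Given $|e|=1$, there are $\eta,c,C>0$ and a weak solution on $(-\infty,0)\times\R^N$ with the following properties.
\begin{itemize}
\item[i)] $|\vu|\le2$, and $\vr(t)$ is the image of $\mu$ under a smooth embedding.
\item[ii)] For a.e. $t_0<0$, it is a dissipative weak solution on $[t_0,0)$ with the data $[\vr,\vu](t_0)$.
\item[iii)] For a.e. $t<0$,
\[
\int\vr|\vu-V|^2\dd x\ge c\exp(\eta t),\qquad \cE(t)+|V(t)-e|\le C\exp(\eta t).
\]
\end{itemize}
In particular, the flock is Lyapunov unstable among dissipative weak solutions.
\end{Theorem}

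\begin{Remark}
For $\psi\equiv\kappa$, Theorems \ref{T2} and \ref{T3} leave only $\kappa=\kappa_*$ undecided. Newtonian repulsion is allowed in Theorem \ref{T2}, but is not treated in Theorems \ref{T1} and \ref{T3}. Theorem \ref{T2} does not assert existence of solutions for arbitrary data, nor convergence of the density.
\end{Remark}

We use the following observation twice. If $V'=F(V)+b$ and $\frac12\le|V|\le2$, then \eqref{m1} and the fact that $F(V)$ is parallel to $V$ give
\begin{equation}\label{ode}
\frac{\rm d}{{\rm d}t}\big||V|-1\big|\le-c\big||V|-1\big|+|b|,\qquad
\Big|\frac{\rm d}{{\rm d}t}\frac V{|V|}\Big|\le2|b| .
\end{equation}

\section{Polynomial calculus on the flock}\label{p}

\subsection{Function spaces}

Let $\la\cdot,\cdot\ra$ and $\|\cdot\|$ be the scalar product and the norm of $L^2(\mu)$. Let $\cP_n$ consist of the polynomials of degree at most $n$ that are orthogonal to all polynomials of lower degree. We denote by $P_n$ the projection onto $\cP_n$, acting componentwise on vector fields. In particular, $P_0$ is the mean. Set
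\[
\Lambda=\sum_{n\ge0}(1+n)P_n,\qquad \|f\|_k=\|\Lambda^kf\|,
\]
and let $\cH^k$ be the corresponding Hilbert space. The operator
\begin{equation}\label{J}
J=-\mu^{-1}\Div\big(\mu(\mathbb I-x\otimes x)\nabla\big)=-\Delta+\sum_{i,j}x_ix_j\partial_i\partial_j+(N+2\sigma+1)\,x\cdot\nabla
\end{equation}
is symmetric and equals $n(n+N+2\sigma)$ on $\cP_n$. Hence $C^{2j}(\overline B)\subset\cH^{2j}$.

Conversely, Markov's inequality $\|\nabla p\|_\infty\le n^2\|p\|_\infty$ shows that a polynomial $p$ of degree $n$ stays comparable to its maximum on a ball of radius $cn^{-2}$ contained in $B$. Therefore $\|p\|_{C^j}\lesssim(1+n)^{N+1+2j}\|p\|$, and $\cH^{N+2+2j}\subset C^j(\overline B)$. With $k_0=N+10$ we obtain
\begin{equation}\label{star}
\sum_n(1+n)^4\|P_nf\|_{C^2}\lesssim\|f\|_*:=\|f\|_{k_0}.
\end{equation}

Define
\[
\cT f(x)={\rm p.v.}\int_{\R^N}\frac{(\mu f)(x)-(\mu f)(y)}{|x-y|^{N+2\sigma}}\dd y,\qquad x\in B.
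\]
We quote the following result from \cite{DKK}.

\begin{Proposition}\label{DKK}
Let $Y$ be a homogeneous harmonic polynomial of degree $l$, and let $P_j^{(a,b)}$ denote the Jacobi polynomials. Then $Y(x)P_j^{(\sigma,N/2+l-1)}(2|x|^2-1)$ is an eigenfunction of $\cT$ with the eigenvalue
\[
t_{l,j}=c_{N,\sigma}\frac{\Gamma(1+j+\sigma)\,\Gamma(N/2+l+j+\sigma)}{\Gamma(1+j)\,\Gamma(N/2+l+j)},\qquad c_{N,\sigma}>0.
\]
\end{Proposition}

The eigenfunctions with $2j+l=n$ span $\cP_n$, see \cite{DX}, and $t_{0,0}\le t_{l,j}\lesssim(1+n)^{2\sigma}$. Write $\delta f=f(x)-f(y)$ and introduce the norms
\[
[f]^2=t_{0,0}\|f\|^2+\frac12\iint\frac{|\delta f|^2}{|x-y|^{N+2\sigma}}\mu(x)\mu(y)\dd x\dd y,\qquad [f]_k=[\Lambda^kf].
\]
If $f\in C^\infty(\overline B)$, then $\mu f\in H^\sigma(\R^N)$, and by dilation and mollification $\mu f$ is a limit in that space of functions from $C_c^\infty(B)$. The identities $|\delta(\mu f)|^2=\mu(x)\mu(y)|\delta f|^2+\delta\mu\,\delta(\mu f^2)$ and $\cT1=t_{0,0}$ then show that
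\[
[f]^2=\frac12\iint_{\R^{2N}}\frac{|\delta(\mu f)|^2}{|x-y|^{N+2\sigma}}\dd x\dd y.
\]
For a polynomial, this equals $\la\cT f,f\ra$. Consequently the spaces $\cP_n$ are orthogonal for $[\cdot]$ too, every polynomial is a $[\cdot]$-limit of functions from $C_c^\infty(B)$, and
\begin{equation}\label{br}
\|f\|\lesssim[f]\lesssim\|f\|_\sigma\le\|f\|_1,\qquad [af]\lesssim\|a\|_{C^1}[f].
\end{equation}
The last bound follows from the definition, because $\sigma<1$.

\subsection{Helmholtz decomposition}

Let $G$ be the closure in $L^2(\mu)$ of the gradients of polynomials. Let $S=G^\perp$, and let $\Pi$ be the projection onto $S$. Put $d(x)=1-|x|^2$. If $\phi$ is an orthogonal polynomial of degree $n+1$ for the weight $d^{\sigma-1}$, and $\deg q<n$, then
\[
\int_B\partial_i\phi\,q\,d^\sigma=-\int_B\phi\,(d\,\partial_iq-2\sigma x_iq)\,d^{\sigma-1}=0.
\]
Thus $\nabla\phi\in\cP_n$. Such gradients span $G$, so $\Pi$ \emph{commutes with every} $P_n$.

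A polynomial field $w\in S$ satisfies $\Div(\mu w)=0$, that is, $2\sigma\,x\cdot w=d\,\Div w$. It is tangent to $\partial B$, and $w\cdot\nabla$ is skew-symmetric.

\begin{Lemma}\label{Ltr}
Let $f\in\cP_n$, and let $p$ and $w\in S$ be polynomials of degree at most $\bar n$. Then $P_{n'}(pf)=P_{n'}(w\cdot\nabla f)=0$ whenever $|n'-n|>\bar n$. Moreover,
\[
\|w\cdot\nabla f\|\lesssim(1+n)\|w\|_{C^2}\|f\|,\qquad [w\cdot\nabla f]\lesssim(1+n)\|w\|_{C^2}[f].
\]
\end{Lemma}

\begin{proof}
Both operators, and their adjoints, raise the degree by at most $\bar n$. This proves the first claim. For $D_i=\partial_i-x_i\,x\cdot\nabla$ we have
\[
w\cdot\nabla=\sum_i\Big(w_i+\frac{\Div w}{2\sigma}x_i\Big)D_i,\qquad
2D_if=(N+2\sigma+1)x_if-\big(J-n(n+N+2\sigma)\big)(x_if).
\]
Since $x_if$ has components only in the degrees from $n-1$ to $n+1$, the estimates follow from \eqref{br}.
\end{proof}

\subsection{Multilinear estimates}\label{sum}

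We estimate every $r$-linear expression by the same procedure. Expand each argument into its components in the spaces $\cP_{n_i}$. Call the largest degree $n_1$, and let $\bar n$ be the sum of the other degrees. In our applications only output degrees $n$ with $|n-n_1|\le\bar n$ occur. For these, and for $k\ge1$,
\begin{equation}\label{sym}
1+n\le r(1+n_1),\qquad
\Big|(1+n)^k-\sum_{i=1}^r(1+n_i)^k\Big|\le C_kr^k(1+\bar n)(1+n_1)^{k-1}.
\end{equation}
After pairing with a test function, the Cauchy--Schwarz inequality in $(n,n_1)$ costs a factor $2\bar n+1$. As $1+\bar n\le\prod_{i\ge2}(1+n_i)$, the remaining sums are controlled by \eqref{star}.

\begin{Lemma}\label{Lprod}
Let $j\ge0$, $k\ge1$, $w\in S$ and $a\in C^\infty(\overline B)$. Set
\[
\cC(w,f)=\Lambda^k(w\cdot\nabla f)-w\cdot\nabla\Lambda^kf-(\Lambda^kw)\cdot\nabla f.
\]
Then
\begin{gather}
\|fh\|_j\lesssim\|f\|_j\|h\|_*+\|f\|_*\|h\|_j,\qquad
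\|w\cdot\nabla f\|_j\lesssim\|w\|_j\|f\|_*+\|w\|_*\|f\|_{j+1},\label{p1}\\
\|\cC(w,f)\|\lesssim\|w\|_*\|f\|_k+\|w\|_k\|f\|_*,\qquad
[\cC(w,f)]\lesssim\|w\|_*[f]_k+\|w\|_k\|f\|_*,\label{p2}\\
\|\Pi(w\cdot\nabla\xi)\|_k\lesssim\|w\|_k\|\xi\|_*+\|w\|_*\big(\|\xi\|_k+\|\Pi\xi\|_{k+1}\big),\label{p3}\\
\|h\nabla f\|_j\lesssim\|f\|_*\|h\|_j,\qquad \|w\cdot\nabla h\|_j\lesssim\|w\|_*\|h\|_{j+1}\qquad(j\le2),\label{p4}\\
\|\Lambda^k(af)-a\Lambda^kf\|\le C(a,k)\|f\|_{k-1}.\label{p5}
\end{gather}
\end{Lemma}

\begin{proof}
For \eqref{p1}, apply the procedure above with the factor of lower degree measured in $C^2$. Use Lemma \ref{Ltr} when the derivative falls on the factor of higher degree.

In \eqref{p2}, the second inequality in \eqref{sym} gains a factor $(1+n_1)^{-1}$. If $f$ carries the higher degree, this gain compensates the loss in Lemma \ref{Ltr}. If $w$ does, it compensates the loss in $[w\cdot\nabla f]\lesssim(1+n_1)\|w\|\|f\|_{C^2}$, which follows from \eqref{br}.

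In \eqref{p3}, the contribution of $\Pi\xi$ and the terms in which $w$ has the higher degree are treated as in \eqref{p1}. In the other terms $\xi$ is a gradient, so $w\cdot\nabla\xi=\nabla(w\cdot\xi)-\sum_i\xi_i\nabla w_i$. The projection $\Pi$ removes the first summand, and the second contains no derivative of $\xi$.

For \eqref{p4} and \eqref{p5}, let $\bar n$ be the degree of the coefficient ($f$, $w$ or $a$, respectively), whichever degree is larger. Then use $1+n\le(1+\bar n)(1+n_1)$ and $|(1+n)^k-(1+n_1)^k|\lesssim(1+\bar n)^k(1+n_1)^{k-1}$.
\end{proof}

\section{The interaction energy}\label{w}

For $X=\id+\xi$ with $\|\nabla\xi\|_\infty$ small, put $\cW(\xi)=\cF[X_\#\mu]$. Its Taylor coefficients at $\xi=0$ are the symmetric forms
\[
\cW_r[\xi^1,\dots,\xi^r]=\frac12\iint\nabla^rK(x-y)[\delta\xi^1,\dots,\delta\xi^r]\,\mu(x)\mu(y)\dd x\dd y,
\]
and $\cW_1=0$. For $r\ge2$ and $|z|\le2$ we have $|\nabla^rK(z)|\le C^rr!\,|z|^{2-r-N-2\sigma}$. Hence
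\begin{equation}\label{w1}
|\cW_r[\xi^1,\dots,\xi^r]|\le C^rr!\,[\xi^1][\xi^2]\prod_{i\ge3}\|\nabla\xi^i\|_\infty ,
\end{equation}
and $\cW$ is analytic near zero in the Lipschitz norm.

\subsection{Band structure and coercivity}

The next lemma is the key to Theorem \ref{T1}.

\begin{Lemma}\label{Lband}
Let $r\ge1$, and let $\xi^1,\dots,\xi^r$ be polynomial fields. There is a polynomial field $\cN_r(\xi^1,\dots,\xi^r)$ of degree at most $\sum_i\deg\xi^i$ such that
\[
\cW_{r+1}[\varphi,\xi^1,\dots,\xi^r]=r!\,\la\cN_r(\xi^1,\dots,\xi^r),\varphi\ra\qquad\text{for all }\varphi\in\cH^1.
\]
In particular, $\cW_{r+1}$ vanishes on $\cP_{n_0}\times\dots\times\cP_{n_r}$ if one of the degrees exceeds the sum of the others. The operator $L=\cN_1$ is
\begin{equation}\label{L}
L\xi=\beta\nabla\big(\cT(x\cdot\xi)-x\cdot\cT\xi\big)-\alpha P_0\xi .
\end{equation}
\end{Lemma}

\begin{proof}
For a polynomial $q$, the definitions of $g$ and $\cT$ give
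\begin{equation}\label{gq}
\partial_ig*(\mu q)=x_i\cT q-\cT(x_iq)\qquad\text{in }B.
\end{equation}
By Proposition \ref{DKK}, $\nabla^{r+1}g*(\mu q)$ is therefore a polynomial in $B$, of degree at most $\deg q+1-r\le\deg q$.

Let $\varphi\in C_c^\infty(B)$, and replace $g$ by an even mollification $g_\ep$. By symmetry in $(x,y)$, its contribution to $\cW_{r+1}$ is
\[
\beta\iint\nabla^{r+1}g_\ep(x-y)[\varphi(x),\delta\xi^1,\dots,\delta\xi^r]\,\mu(x)\mu(y)\dd x\dd y.
\]
Expanding the differences gives a sum of terms $\int\varphi_i\,p\,\big(\partial^\gamma g_\ep*(\mu q)\big)\mu$, with $|\gamma|=r+1$ and polynomials $p,q$ such that $\deg p+\deg q\le\sum\deg\xi^i$. The convolutions converge locally uniformly in $B$ as $\ep\to0$. The original symmetric integral converges by dominated convergence, since $|\nabla^{r+1}g_\ep(z)|\le C_r|z|^{2s-N-r-1}$. The quadratic part of $K$ contributes only for $r=1$.

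This proves the formula for $\varphi\in C_c^\infty(B)$. It extends to polynomials, and then to $\cH^1$, by \eqref{w1} and density. For $r=1$ we obtain $L\xi=(\nabla^2K*\mu)\xi-\nabla^2K*(\mu\xi)$. The first term vanishes in $B$, and \eqref{gq} yields \eqref{L}.
\end{proof}

\begin{Lemma}\label{Lco}
The operator $L$ is non-negative, commutes with every $P_n$, and vanishes on $S$ and on constants. Moreover,
\begin{equation}\label{co}
[\xi]^2\lesssim\la L\xi,\xi\ra+\|\Pi\xi\|_1^2+|P_0\xi|^2 .
\end{equation}
\end{Lemma}

\begin{proof}
The operator $L$ is symmetric and does not raise the degree, so it commutes with $P_n$. Its range lies in $G$, so it vanishes on $S$. It vanishes on constants by the definition of $\cW_2$. It remains to show that $\la L\xi,\xi\ra\gtrsim[\xi]^2$ on $G\cap\cP_{n-1}$, uniformly in $n\ge2$.

An element of $\cP_{n-1}$ is determined by its leading homogeneous part. Hence $G\cap\cP_{n-1}$ is the sum, over $2j+l=n$, of the spaces of fields $\xi$ with leading part $\nabla\phi$, where $\phi=|x|^{2j}Y$ and $Y$ is harmonic and homogeneous of degree $l$. These spaces carry inequivalent representations of $O(N)$. They are therefore orthogonal for both quadratic forms, and we may consider just one of them.

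For $l\ge1$ the field $xY-|x|^2\nabla Y/(2l+N-2)$ is harmonic. Thus $\nabla\phi=A^-+A^+$, where
\[
A^-=\Big(1+\frac{2j}{2l+N-2}\Big)|x|^{2j}\nabla Y
\]
and $A^+$ is $|x|^{2j-2}$ times a harmonic field of degree $l+1$. We put $A^-=0$ if $l=0$, and note that $A^+=0$ if $j=0$. By Euler's identity, $x\cdot A^\pm=p^\pm\phi$ with $p^\pm\ge0$ and $p^++p^-=n$.

On leading parts, $\cT$ multiplies $\phi$, $A^-$ and $A^+$ by $t_{l,j}$, $t_{l-1,j}$ and $t_{l+1,j-1}$, respectively. Omitting absent terms, we deduce from \eqref{L} that
\[
L\xi=\beta\big(nt_{l,j}-p^-t_{l-1,j}-p^+t_{l+1,j-1}\big)\xi
=\beta\sigma t_{l,j}\Big(\frac{p^-}{N/2+l+j-1+\sigma}+\frac{p^+}{j+\sigma}\Big)\xi .
\]
The denominators are $O(n)$, so $\la L\xi,\xi\ra\gtrsim t_{l,j}\|\xi\|^2$. Finally, $[\xi]^2\le t_{l,j}\|\xi\|^2$ because $t_{l-1,j},t_{l+1,j-1}\le t_{l,j}$.
\end{proof}

\subsection{The nonlinear force}

Put $\cN(\xi)=\sum_{r\ge1}\cN_r(\xi,\dots,\xi)$.

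\begin{Lemma}\label{LN}
For $j\ge0$,
\begin{equation}\label{n1}
\|\cN_r(\xi^1,\dots,\xi^r)\|_j\le C_j^r\sum_i\|\xi^i\|_{j+2\sigma}\prod_{i'\ne i}\|\xi^{i'}\|_* .
\end{equation}
If $k\ge1$ and $\|\xi\|_*$ is small, then
\begin{align}
\big|\la\Lambda^k\cN(\xi),\varphi\ra-\cW''(\xi)[\Lambda^k\xi,\varphi]\big|&\lesssim\|\xi\|_*[\xi]_k\|\varphi\|,\label{n2}\\
\big|\cW''(\xi)[\Lambda^{-i}\varphi,\Lambda^i\varphi]-\la L\varphi,\varphi\ra\big|&\lesssim\|\xi\|_*[\varphi]^2,\qquad i=0,1.\label{n3}
\end{align}
\end{Lemma}

\begin{proof}
Lemma \ref{Lband} allows us to use the procedure of Section \ref{sum}. In \eqref{w1}, put the norm $[\cdot]$ on the test function and on the argument of highest degree. Then \eqref{br} and the first inequality in \eqref{sym} give \eqref{n1}.

The difference in \eqref{n2} is the sum, over $r\ge2$ and all degrees, of
\[
\Big((1+n)^k-\sum_i(1+n_i)^k\Big)\la\cN_r(P_{n_1}\xi,\dots,P_{n_r}\xi),P_n\varphi\ra .
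\]
The term $r=1$ is absent because $L$ commutes with $\Lambda$. We have $[P_n\varphi]\lesssim r(1+n_1)\|P_n\varphi\|$. By \eqref{sym}, the displayed term is thus at most
\[
C^r(1+\bar n)\,\|P_n\varphi\|\,[P_{n_1}\xi]_k\prod_{i\ge2}\|\nabla P_{n_i}\xi\|_\infty ,
\]
and summation gives \eqref{n2}.

In \eqref{n3}, two components of $\varphi$ of degrees $n$ and $n'$ interact only if $|n-n'|\le\bar n$, where $\bar n$ is now the total degree of the factors $\xi$. In that case $(1+n')/(1+n)\le1+\bar n$, and we sum as before.
\end{proof}

In particular, $\cN:\cH^{j+2\sigma}\to\cH^j$ is analytic for $j\ge k_0$ and small $\|\xi\|_*$, and $\cW'(\xi)[\varphi]=\la\cN(\xi),\varphi\ra$. Testing with $\varphi\in C_c^\infty(B)$ identifies
\[
\cN(\xi)=(\nabla K*X_\#\mu)\circ X.
\]

\subsection{Relabelling}

The flow of a polynomial field $z\in S$ preserves $\mu$. Therefore $\cW'(\xi)[z\cdot\nabla X]=0$ for all small $\xi\in C^2$. Differentiating once and twice in $\xi$, and using the skew-symmetry of $z\cdot\nabla$, we get
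\begin{align}
\cW''(\xi)[\varphi,z\cdot\nabla X]&=\la z\cdot\nabla\cN(\xi),\varphi\ra,\label{r1}\\
2\cW''(\xi)[\varphi,z\cdot\nabla\varphi]&=-\cW'''(\xi)[\varphi,\varphi,z\cdot\nabla X].\label{r2}
\end{align}
Let $\xi\in\cH^{k_0+2}$. By density and \eqref{p4}, identity \eqref{r1} extends to $\varphi\in\cH^1$ and $z\in S\cap\cH^1$. Identity \eqref{r2} extends to $\varphi\in\cH^2$ and $z\in S\cap\cH^{k_0}$.

\section{Classical solutions}\label{c}

We now prove Theorem \ref{T1}. The energy does not control the solenoidal part of the displacement, so we relabel the particles continuously in order to make this part decay. We look for
\begin{equation}\label{ans}
\mathbf X=y(t)+(\id+\xi)\circ\Phi,\qquad \partial_t\mathbf X=V(t)+U\circ\Phi,\qquad \partial_t\Phi=w\circ\Phi,\quad\Phi(0)=\id,
\end{equation}
where $y'=V$, $P_0\xi=P_0U=0$ and $w\in S$. Write $X=\id+\xi$ and
\[
\cA(\xi)U(x)=\int_B\psi\big(X(x)-X(x')\big)\big(U(x')-U(x)\big)\mu(x')\dd x',\qquad
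\cR=(1-P_0)F(V+U)+\cA(\xi)U.
\]
Equation \eqref{lag} follows from the case $\ep=0$ of the system
\begin{align}
\partial_t\xi+w\cdot\nabla X&=U-\ep\Lambda^2\xi,\label{c1}\\
\partial_tU+w\cdot\nabla U+\cN(\xi)&=\cR-\ep\Lambda^2U,\qquad V'=P_0F(V+U),\label{c2}\\
w+\Pi(w\cdot\nabla\xi)&=\Pi(U+\xi).\label{c3}
\end{align}
The conditions $P_0\xi=P_0U=0$ are preserved. The choice \eqref{c3} gives
\begin{equation}\label{c4}
\partial_t\Pi\xi=-\Pi\xi-\ep\Lambda^2\Pi\xi.
\end{equation}
Fix an integer $k\ge N+2m+13$, and take $m'\ge m$ with $C^{m'}\subset\cH^{k+3}$. Put
\[
\cZ^2=\|U\|_k^2+[\xi]_k^2+\|\Pi\xi\|_{k+1}^2.
\]
The initial values determined by \eqref{ans} satisfy $\cZ(0)+|V(0)-e|+|y(0)|\lesssim\mathfrak d$.

\medskip
\noindent{\bf Step 1.} We solve the system for $0<\ep\le1$, as long as $\cZ+\big||V|-1\big|$ is small.

By \eqref{p1}, the map $w\mapsto\Pi(w\cdot\nabla\xi)$ has small norm on $S\cap\cH^{k_0}$, and its value has $\cH^{k+2}$ norm at most $\frac12\|w\|_{k+2}+C\|\xi\|_{k+3}\|w\|_*$. So a Neumann series solves \eqref{c3}, with $\|w\|_{k+2}\lesssim\|U\|_{k+3}+\|\xi\|_{k+3}$. In addition, \eqref{p3} gives
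\begin{equation}\label{wk}
\|w\|_k\lesssim\cZ.
\end{equation}

To estimate $\cR$, expand $F(V+U)$ in powers of $U$, and $\psi(x-x'+\xi(x)-\xi(x'))$ in powers of $\xi(x)-\xi(x')$. By analyticity and \eqref{p1}, these series converge in $\cH^j$ for $k_0\le j\le k+3$, with bounds that are linear in the highest norm.

Together with \eqref{p1} and \eqref{n1}, this shows that the terms not containing $\ep$ define a locally Lipschitz map from $\cH^{k+3}$ to $\cH^{k+3-\tau}$, where $\tau=\max\{1,2\sigma\}<2$. This map grows linearly in the $\cH^{k+3}$ norm. The semigroup $\exp(-\ep t\Lambda^2)$ gains $\tau$ orders at the integrable cost $(\ep t)^{-\tau/2}$. The contraction principle and Gronwall's lemma therefore give a solution
\[
(\xi,U)\in C_t\cH^{k+3}\cap C^1_t\cH^{k+1},
\]
which continues while $\cZ+\big||V|-1\big|$ stays small. This regularity justifies the computations below, where all constants are independent of $\ep$.

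\medskip
\noindent{\bf Step 2.} We extract the damping. Let $a=\psi*\mu$ and
\begin{equation}\label{D}
\cD U=-\cA(0)U=aU-\psi*(\mu U),\qquad \la\cD U,U\ra=\frac12\iint\psi(x-y)|\delta U|^2\mu(x)\mu(y).
\end{equation}
Since $\psi$ is analytic and non-zero, it is positive almost everywhere. Thus $\min_{\overline B}a>0$, and the kernel of $\cD$ consists of the constants. As $\cD-a$ is compact, $\la\cD U,U\ra\ge c\|U\|^2$ when $P_0U=0$. By \eqref{p5} and interpolation,
\[
\la\Lambda^k\cD U,\Lambda^kU\ra\ge c\|U\|_k^2-C\|U\|^2 .
\]
The expansions of Step 1 give $\cR=(DF(V)-\cD)U+O(\cZ\|U\|_k)$ in $\cH^k$. Also, $DF(V)=-2H'(1)V\otimes V\le0$ for $|V|=1$. Hence, for a fixed large $M$ and for small $\cZ+\big||V|-1\big|$,
\begin{equation}\label{damp}
\|\cR\|_k\lesssim\|U\|_k,\qquad \la\Lambda^k\cR,\Lambda^kU\ra+M\la\cR,U\ra\le-c\|U\|_k^2.
\end{equation}

\medskip
\noindent{\bf Step 3.} We derive the energy identities. The fields $\Xi=\Lambda^k\xi$ and $W=\Lambda^kU$ satisfy
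\begin{align*}
\partial_t\Xi&=W-(\Lambda^kw)\cdot\nabla X-w\cdot\nabla\Xi-\cC(w,\xi)-\ep\Lambda^2\Xi,\\
\partial_tW&=-\Lambda^k\cN(\xi)+\Lambda^k\cR-w\cdot\nabla W-(\Lambda^kw)\cdot\nabla U-\cC(w,U)-\ep\Lambda^2W.
\end{align*}
Differentiate $\frac12\|W\|^2+\frac12\cW''(\xi)[\Xi,\Xi]$ in time, and note that $\la w\cdot\nabla W,W\ra=0$. In view of \eqref{wk} and \eqref{w1}, each of the following terms is $O(\cZ^3)$:
\begin{itemize}
\item $\cW''(\xi)[\Xi,W]-\la\Lambda^k\cN(\xi),W\ra$, by \eqref{n2};
\item $\cW''(\xi)[\Xi,(\Lambda^kw)\cdot\nabla X]$, by \eqref{r1}, since $\Lambda^kw\in S$ and $\|\nabla\cN(\xi)\|_\infty\lesssim\cZ$;
\item $\cW''(\xi)[\Xi,w\cdot\nabla\Xi]$, by \eqref{r2};
\item $\cW'''(\xi)[\Xi,\Xi,\partial_t\xi]$, since $\|\nabla\partial_t\xi\|_\infty\lesssim\cZ$;
\item $\cW''(\xi)[\Xi,\cC(w,\xi)]$ and $\la(\Lambda^kw)\cdot\nabla U+\cC(w,U),W\ra$, by \eqref{p2}.
\end{itemize}
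Therefore
\begin{equation}\label{e1}
\frac12\frac{\rm d}{{\rm d}t}\big(\|W\|^2+\cW''(\xi)[\Xi,\Xi]\big)
=\la\Lambda^k\cR,W\ra+O(\cZ^3)-\ep\big(\|\Lambda W\|^2+\cW''(\xi)[\Xi,\Lambda^2\Xi]\big).
\end{equation}
At the lowest order, $Lw=0$ gives
\begin{equation}\label{e2}
\frac12\frac{\rm d}{{\rm d}t}\big(\|U\|^2+\la L\xi,\xi\ra\big)\le\la\cR,U\ra+C\cZ^3.
\end{equation}
As usual for partially damped systems \cite{Vi}, we also use a mixed term. The two transport terms in its derivative cancel by skew-symmetry. By \eqref{n2}, \eqref{n3} and \eqref{wk},
\begin{equation}\label{e3}
\frac{\rm d}{{\rm d}t}\la W,\Xi\ra\le-\la L\Xi,\Xi\ra+C\|W\|\cZ+C\cZ^3-2\ep\la\Lambda W,\Lambda\Xi\ra.
\end{equation}

\medskip
\noindent{\bf Step 4.} We prove the decay. For small $\nu>0$ set
\[
\mathcal Y=\frac12\big(\|W\|^2+\cW''(\xi)[\Xi,\Xi]+\|\Pi\Xi\|_1^2\big)+\frac M2\big(\|U\|^2+\la L\xi,\xi\ra\big)+\nu\la W,\Xi\ra .
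\]
By \eqref{co} and \eqref{n3}, $\mathcal Y$ is comparable to $\cZ^2$. We differentiate it using \eqref{c4} and \eqref{e1}--\eqref{e3}. With $\varphi=\Lambda\Xi$, estimate \eqref{n3} shows that the coefficient of $-\ep$ is at least
\[
\|\Lambda W\|^2+\la L\varphi,\varphi\ra+\|\Pi\varphi\|_1^2-C\cZ[\varphi]^2-2\nu\|\Lambda W\|\|\varphi\|.
\]
This is non-negative by \eqref{co}. Using \eqref{damp}, we arrive at
\[
\mathcal Y'\le-c\|W\|^2-\|\Pi\Xi\|_1^2-\nu\la L\Xi,\Xi\ra+C\nu\|W\|\cZ+C\cZ^3
\le-\big(c'\nu-C'\nu^2-C\cZ\big)\cZ^2 .
\]
Fix $\nu$ small. Then $\cZ(t)\lesssim\mathfrak d\exp(-\omega t)$ for some $\omega>0$, as long as the smallness assumptions hold. Since $V'=F(V)+O(\cZ^2)$, inequalities \eqref{ode} give $|V-e|\lesssim\mathfrak d$. For small $\ep_0$, a continuity argument shows that the solution is global and obeys these bounds uniformly in $\ep$.

The time derivatives of $\xi$ and $U$ are bounded in $\cH^{k-2}$. Hence a subsequence converges in $C_{\rm loc}([0,\infty);\cH^{k-1})$ to a solution of \eqref{c1}--\eqref{c3} with $\ep=0$, which obeys the same bounds. By \eqref{ode}, $V\to e_\infty$ and $y(t)-te_\infty\to y_\infty$ exponentially, with $|e_\infty|=1$. The field $w$ is tangent to $\partial B$ and is $O(\mathfrak d\exp(-\omega t))$ in $C^{m+1}$. Its flow $\Phi$ preserves $\mu$ and converges exponentially in $C^m$ to a diffeomorphism $\Phi_\infty$. After decreasing $\omega$ if necessary, \eqref{ans} is the required solution.

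\medskip
\noindent{\bf Step 5.} It remains to prove uniqueness. Suppose that another solution agrees with ours, together with its velocity, up to a time $t_0$. Compose both with $\Phi(t_0)^{-1}$ and subtract $y(t_0)$. For $t$ near $t_0$ they then take the form $X=\id+\xi$ and $X+\Theta$, where $\xi$ and $\Theta$ are small in $\cH^{k_0}$ and bounded in $\cH^{2k_0}$.

By \eqref{n1}, the error made in linearizing $\cN$ is bounded in $L^2(\mu)$ by
\[
C\|\Theta\|_*^2\le C\|\Theta\|\|\Theta\|_{2k_0}\lesssim\|\Theta\|.
\]
Thus $\partial_t^2\Theta+\cN'(\xi)\Theta=O(\|\Theta\|+\|\partial_t\Theta\|)$ in $L^2(\mu)$.

By \eqref{p4}, the equation $z+\Pi(z\cdot\nabla\xi)=\Pi\Theta$ is uniquely solvable in $S$ and in $S\cap\cH^1$. It yields a bounded decomposition $\Theta=\zeta+z\cdot\nabla X$ with $\zeta\in G$. Put
\[
v=\partial_t\Theta-z\cdot\nabla\partial_tX=\partial_t\zeta+\partial_tz\cdot\nabla X.
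\]
Then $\|z\|+\|\zeta\|\lesssim\|\Theta\|$ and $\|\partial_tz\|\lesssim\|v\|$. It follows that $\partial_tv+\cN'(\xi)\Theta=O(\|\Theta\|+\|v\|)$. Applying \eqref{r1} twice, we find
\[
\la\cN'(\xi)\Theta,v\ra=\cW''(\xi)[\zeta,\partial_t\zeta]+O(\|\Theta\|\|v\|).
\]
For large $C_0$, by \eqref{co} and \eqref{n3}, the quantity $I=\|v\|^2+\cW''(\xi)[\zeta,\zeta]+C_0\|\Theta\|^2$ is comparable to $\|v\|^2+[\zeta]^2+\|\Theta\|^2$. The preceding relations give $I'\le CI$. Since $I(t_0)=0$, the two solutions agree beyond $t_0$. Theorem \ref{T1} is proved. \qed

\section{Relative energy and stability of dissipative solutions}\label{d}

We first explain how \eqref{kappa} arises. For $|e|=1$, $|v|=r$ and $v\ne e$,
\[
\frac{v\cdot(v-e)}{|v-e|^2}=\frac12\Big(1+\frac{r^2-1}{|v-e|^2}\Big).
\]
If $r\ge1$, this is positive while $1-H(r^2)\le0$. If $r<1$, it is largest at $v=-re$, where it equals $r/(1+r)$. Therefore
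\begin{equation}\label{ks}
\kappa_*=\max_{v\ne e}\frac{(v-e)\cdot F(v)}{|v-e|^2}>0,
\end{equation}
and the maximum is attained at some $v_*$ with $|v_*|<1$.

\begin{Lemma}\label{Lpt}
Let $\kappa>\kappa_*$. There are $c,\delta_0>0$ such that
\[
w\cdot\big(F(V+w)-F(V)\big)-\kappa|w|^2\le-c\big(|w|^2+|F(V+w)-F(V)-DF(V)w|\big)
\]
whenever $\big||V|-1\big|\le\delta_0$ and $w\in\R^N$.
\end{Lemma}

\begin{proof}
For large $|w|$, the vector $F(V+w)$ is antiparallel to $V+w$, so $w\cdot F(V+w)\le-|F(V+w)|$. The other terms involving $F$ are $O(|w|)$. This proves the claim for $|w|\ge R_0$ and $|V|\le2$, if $R_0$ is large.

For $|w|\le R_0$, write $w=rn$ with $|n|=1$. The quotient
\[
\frac{w\cdot(F(V+w)-F(V))}{|w|^2}=\int_0^1n\cdot DF(V+\tau rn)\,n\dd\tau
\]
is continuous in $(V,r,n)$ up to $r=0$. By \eqref{ks}, it is at most $\kappa_*$ when $|V|=1$. It is thus at most $(\kappa+\kappa_*)/2$ for small $\delta_0$. The Taylor remainder of $F$ is $O(|w|^2)$ in this range, and the claim follows.
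\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Test \eqref{i2} with cut-off functions that tend to one. Both interaction terms vanish in the limit by symmetry. Hence $V$ is absolutely continuous and, with $w=\vu-V$,
\[
V'=\int\vr F(\vu)=F(V)+b,\qquad b=\int\vr\big(F(V+w)-F(V)-DF(V)w\big).
\]
Subtract the resulting identity for $\frac12|V|^2$ from \eqref{ei}. Since $\int\vr w=0$ and $\frac12\iint|\delta\vu|^2\vr(x)\vr(y)=\int\vr|w|^2$, we get
\[
\cE(\tau)\le\cE(0)+\int_0^\tau\!\!\int\vr\Big(w\cdot\big(F(V+w)-F(V)\big)-\kappa|w|^2\Big).
\]
As long as $\big||V|-1\big|\le\delta_0$, Lemma \ref{Lpt} yields
\[
\cE(\tau)+c\int_0^\tau\Big(\int\vr|w|^2\dd x+|b|\Big)\dd t\le\cE(0).
\]
In particular, $\int_0^\tau|b|\le\cE(0)/c$. Now \eqref{ode} gives $|V(\tau)-e|\le C(\cE(0)+|V(0)-e|)$. By continuity of $V$, the restriction on $|V|$ is never violated if $\ep_0$ is small. If $T=\infty$, then $b\in L^1(0,\infty)$, and \eqref{ode} shows that $V$ converges to a unit vector.
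\end{proof}

\section{Unstable dissipative solutions}\label{u}

To prove Theorem \ref{T3}, we first construct a relaxed solution in which a small but growing fraction of the mass moves against the flock. We then realize this mixture of velocities by oscillations.

\subsection{Relaxation}

Define
\[
Z(v)=\big(v,\ v\otimes v,\ F(v),\ v\cdot F(v)\big)\in\mathbb E:=\R^N\times\R^{N\times N}_{\rm sym}\times\R^N\times\R,
\]
and let $\cU$ be the interior of the convex hull of $\{Z(v):|v|\le2\}$.

No non-zero affine function of $Z(v)$ vanishes for all $|v|\le2$. Indeed, separating its odd and even parts along rays would otherwise force $H$ to be constant on $(0,4]$. Consequently, if $\pi$ is the uniform probability measure on $\{|v|\le2\}$, then
\begin{equation}\label{int}
\int Z\dd\pi\in\cU.
\end{equation}

For a given density $\vr$, we consider fields $z=(\vm,\bT,f,q)$ with values in $\mathbb E$ that satisfy the linear system
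\begin{equation}\label{lin}
\partial_t\vr+\Div\vm=0,\qquad
\partial_t\vm+\Div\bT-f+\vr\nabla K*\vr-\vr\,\psi*\vm+(\psi*\vr)\vm=0.
\end{equation}
Their energy and energy production are
\[
\mathsf E[z](t)=\frac12\int\tr\bT\dd x+\cF[\vr],\qquad
\mathsf P[z](t)=\int\big(q-(\psi*\vr)\tr\bT+\vm\cdot\psi*\vm\big)\dd x.
\]
If $z=\vr Z(\vu)$, then \eqref{lin} is \eqref{i1}, \eqref{i2}, and $\mathsf E'\le\mathsf P$ is the energy inequality.

\subsection{The growing mode}

Recall that $a=\psi*\mu$ and $d=1-|x|^2$. Choose a non-zero $\chi\in C_c^\infty(B)$, $\chi\ge0$, supported in $\{a<\kappa_*\}$. The velocities of the minority will be distributed according to
\[
\nu_x=d(x)\big(\chi(x)\delta_{v_*}+\tau\pi\big),\qquad\tau>0.
\]
Set
\begin{gather*}
\bC=\int(v-e)\otimes(v-e)\dd\nu_x,\qquad \gamma=\int\big(F(v)-DF(e)(v-e)\big)\dd\nu_x,\qquad \vartheta=\int(v-e)\cdot F(v)\dd\nu_x,\\
\widehat Z(x)=\int\big(Z(v)-Z(e)-DZ(e)(v-e)\big)\dd\nu_x=(0,\bC,\gamma,\vartheta+e\cdot\gamma).
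\end{gather*}
By \eqref{ks}, we can fix $\tau$ so small that
\[
\Gamma:=\int(\vartheta-a\tr\bC)\,\mu=|v_*-e|^2\int(\kappa_*-a)\,\chi\,d\,\mu\dd x+O(\tau)>0.
\]
We then fix $\eta>0$ with $\eta\int\mu\tr\bC\le\Gamma/2$.

The response of the bulk is the solution of
\begin{equation}\label{res}
\big(\eta^2+\eta\cD-\eta DF(e)+L\big)\xi=\gamma-\mu^{-1}\Div(\mu\bC),
\end{equation}
with $\cD$ as in \eqref{D}. The right-hand side is smooth on $\overline B$, because $\bC/d$ is smooth. The operators $\cD$, $-DF(e)$ and $L$ are non-negative. Hence the polynomial Galerkin approximations exist and are bounded in $L^2(\mu)$. Testing with $\Lambda^{2k}\xi$ and using \eqref{p5} gives $\|\xi\|_k\le C_k(1+\|\xi\|_{k-1})$ for every $k\ge1$. So \eqref{res} has a solution $\xi\in C^\infty(\overline B)$.

For $t<0$ and a small $\theta_0>0$, put
\[
\theta=\theta_0\exp(\eta t),\qquad X(t,x)=x+te+\theta\xi(x),\qquad \vr=X_\#\mu,\qquad \bar\vu\circ X=e+\eta\theta\xi.
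\]
This density is final. Let $\Omega_t=X(t,B)$ and $Q=\{(t,x):t<0,\ x\in\Omega_t\}$. We transport $d$ and $\widehat Z$ to $Q$ by $X$ without changing notation, and extend all fields $z$ by zero outside $Q$. Note that $\vr/d^\sigma$ is smooth and positive on $\overline{\Omega_t}$, uniformly in $t$.

The next lemma absorbs small forces into corrections that vanish at the free boundary.

\begin{Lemma}\label{Lcor}
There is a linear map $b\mapsto\mathcal B[b]=(0,\bS,f,0)$, defined on $C^1(\overline{\Omega_t};\R^N)$ and depending continuously on $t$, such that
\[
\Div\bS-f=\vr b\ \text{ in }\mathcal D'(\R^N),\qquad \int\tr\bS\dd x=0,\qquad |\mathcal B[b]|\le C\vr\,d\,\|b\|_{C^1}.
\]
\end{Lemma}

\begin{proof}
Near $\partial\Omega_t$ we have $|\nabla d|\ge1$. So there is a symmetric matrix field $\Sigma$, linear in $b$, with $\|\Sigma\|_{C^1}\lesssim\|b\|_{C^1}$ and $(1+\sigma)\Sigma\nabla d=b$ in a fixed neighbourhood of the boundary. The tensor $\bS_1=\vr\,d\,\Sigma$ is Lipschitz on $\R^N$, and $|\Div\bS_1-\vr b|\lesssim\vr\,d\,\|b\|_{C^1}$.

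Fix a bump function $\chi_0$ supported in $\frac12B$. Obtain $\bS$ from $\bS_1$ by subtracting the multiple of $\chi_0(x-te)\mathbb I$ that makes $\int\tr\bS=0$. Finally, put $f=\Div\bS-\vr b$.
\end{proof}

Insert $z^0=\vr\big(Z(\bar\vu)+\theta\widehat Z\big)$ in \eqref{lin}. The first equation holds. The left-hand side of the second is $\vr b$, where
\[
b\circ X=\eta^2\theta\xi+\theta\mu^{-1}\Div\big(\mu\bC(\nabla X)^{-T}\big)-F(e+\eta\theta\xi)-\theta\gamma+\cN(\theta\xi)-\eta\theta\cA(\theta\xi)\xi .
\]
By \eqref{res} and \eqref{n1}, $\|b\|_{C^1}\lesssim\theta^2$. Therefore
\[
\bar z=(\bar\vm,\bar\bT,\bar f,\bar q):=z^0-\mathcal B[b]
\]
solves \eqref{lin}, and $|\bar z-z^0|\lesssim\theta^2\vr\,d$.

\begin{Lemma}\label{Lsub}
If $\theta_0$ is small, then at every point of $Q$ the ball of radius $c\,\theta d$ about $\bar z/\vr$ lies in $\cU$, for some fixed $c>0$. Moreover, $\mathsf P[\bar z]-\mathsf E[\bar z]'\ge\Gamma\theta/2$.
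\end{Lemma}

\begin{proof}
Let $|\nu_x|$ be the mass of $\nu_x$. Choose $v_0$ so that the probability measure $(1-\theta|\nu_x|)\delta_{v_0}+\theta\nu_x$ has mean $\bar\vu$. Then $v_0-\bar\vu=O(\theta d)$, and in particular $|v_0|\le2$. By Taylor expansion about $\bar\vu$, the average of $Z$ for this measure is $Z(\bar\vu)+\theta\widehat Z+O(\theta^2d)$. The measure dominates $\theta d\,\tau\pi$. By \eqref{int}, a ball of radius comparable to $\theta d$ about this average lies in $\cU$. The first claim follows.

Next, $V=\int\bar\vm=e+\eta\theta P_0\xi$, and \eqref{lin} gives $V'=\int\bar f$. Since $\cW_1=0$ and the correction has zero total trace,
\[
\mathsf E[\bar z]'=e\cdot\int\bar f+\frac{\eta\theta}2\int\mu\tr\bC+O(\theta^2).
\]
As $(\bar\vu-e)\cdot F(\bar\vu)=O(\theta^2)$, we have $\int(\bar q-e\cdot\bar f)=\theta\int\mu\vartheta+O(\theta^2)$. The alignment dissipation of $\bar\vu$ is $O(\theta^2)$ as well. So the two terms of $\mathsf P[\bar z]$ that contain $\psi$ add up to $-\theta\int\mu\,a\tr\bC+O(\theta^2)$. Altogether,
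\[
\mathsf P[\bar z]-\mathsf E[\bar z]'=\theta\Big(\Gamma-\frac\eta2\int\mu\tr\bC\Big)+O(\theta^2)\ge\frac{\Gamma\theta}2.\qedhere
\]
\end{proof}

\subsection{Subsolutions}

Let $\mathcal X_0$ be the set of all $z\in C(Q;\mathbb E)$ with the following properties:
\begin{itemize}
\item[a)] $z$ solves \eqref{lin} in $\mathcal D'((-\infty,0)\times\R^N)$;
\item[b)] for some $c_z>0$, the ball of radius $c_z\theta d$ about $z/\vr$ lies in $\cU$ at every point of $Q$;
\item[c)] $\mathsf E[z]=\mathsf E[\bar z]$ for all $t<0$, and $\sup_{t<0}|\mathsf P[z]-\mathsf P[\bar z]|/\theta<\Gamma/2$.
\end{itemize}
This set contains $\bar z$ and is bounded in $L^\infty(Q)$. Define
\[
{\rm Var}[z]=\frac{\tr\bT}\vr-\frac{|\vm|^2}{\vr^2},\qquad I[z]=\int_Q\exp(t)\,\vr\,{\rm Var}[z]\dd x\dd t.
\]

\begin{Lemma}[Oscillatory lemma]\label{Losc}
There is $c>0$ such that every $z\in\mathcal X_0$ is the weak-$*$ limit of a sequence $z^{(j)}\in\mathcal X_0$ with
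\[
\limsup_{j\to\infty}I[z^{(j)}]\le I[z]-cI[z]^2.
\]
\end{Lemma}

\begin{proof}
{\bf Step 1.} We construct localized waves. Let $v_1\ne v_2$ and $h\in C_c^\infty(Q)$. Since $N\ge2$, there is a unit vector $n\perp v_1-v_2$. In space-time, put
\[
A=(0,v_1-v_2),\qquad A'=\Big(1,\frac{v_1+v_2}2\Big),\qquad \phi_0=n\cdot(x-tv_1),
\]
and identify $n$ with $(0,n)$. Then $\partial_A\phi_0=\partial_{A'}\phi_0=0$ and $\partial_n\phi_0=1$. The operators $D_A=A\partial_n-n\partial_A$ and $D_{A'}=A'\partial_n-n\partial_{A'}$ produce divergence-free fields in space-time.

With $\phi=-\lambda^{-2}h\sin(\lambda\phi_0)$, define the symmetric divergence-free matrix field
\[
\begin{pmatrix}0&\vm_\lambda^T\\ \vm_\lambda&\bT^0_\lambda\end{pmatrix}=(D_A\otimes D_{A'}+D_{A'}\otimes D_A)\phi .
\]
Choose a smooth symmetric matrix field $\Sigma$ with $\Sigma n=F(v_1)-F(v_2)-(\psi*\vr)(v_1-v_2)$, and set
\begin{gather*}
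\bT_\lambda=\bT_\lambda^0+\partial_n(\phi\Sigma),\qquad f_\lambda=\Div\partial_n(\phi\Sigma)+(\psi*\vr)\vm_\lambda,\\
q_\lambda=h\sin(\lambda\phi_0)\big(v_1\cdot F(v_1)-v_2\cdot F(v_2)\big).
\end{gather*}
We have $A\otimes A'+A'\otimes A=(1,v_1)\otimes(1,v_1)-(1,v_2)\otimes(1,v_2)$. Hence $z_\lambda=(\vm_\lambda,\bT_\lambda,f_\lambda,q_\lambda)$ satisfies
\begin{equation}\label{wave}
z_\lambda=h\sin(\lambda\phi_0)\big(Z(v_1)-Z(v_2)\big)+O(\lambda^{-1})
\end{equation}
uniformly. By construction,
\[
\Div\vm_\lambda=0,\qquad \partial_t\vm_\lambda+\Div\bT_\lambda-f_\lambda+(\psi*\vr)\vm_\lambda=0.
\]
Moreover $\int\bT_\lambda\dd x=0$, because $D_A$ contains only spatial derivatives. Thus adding $z_\lambda+\mathcal B[\psi*\vm_\lambda]$ to $z$ preserves both \eqref{lin} and $\mathsf E$.

This perturbation is supported in a compact time interval, and $z_\lambda(t,\cdot)\rightharpoonup0$ uniformly in $t$. Therefore $\psi*\vm_\lambda\to0$ in $C^1$, $\mathcal B[\psi*\vm_\lambda]=o(1)\,\theta\vr\,d$, and $\mathsf P$ changes by $o(1)\,\theta$, all uniformly in $t$.

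\medskip
\noindent{\bf Step 2.} We choose the waves. At a point of $Q$, write $z/\vr=\sum_i\alpha_iZ(v_i)$ as a convex combination of at most $1+\dim\mathbb E$ terms with $|v_i|\le2$. Then ${\rm Var}[z]=\sum_{i<j}\alpha_i\alpha_j|v_i-v_j|^2$, and this is positive since $z/\vr\in\cU$. After relabelling, the number $\ell=\frac12\min\{\alpha_1,\alpha_2\}$ satisfies $\ell|v_1-v_2|\ge c\,{\rm Var}[z]$.

The segment $z/\vr+[-\ell,\ell]\big(Z(v_1)-Z(v_2)\big)$ lies in $\cU$, because its centre is in $\cU$ and its double is in $\overline\cU$. By continuity, the inclusion and the lower bound (with $c/2$) persist on all small closed balls about the point, for the same $v_1$, $v_2$ and $\ell$.

By Vitali's theorem, finitely many disjoint balls of this kind carry more than half of $\int_Q\exp(t)\vr\,{\rm Var}[z]^2$. On each of them add the perturbation of Step 1, with $0\le h\le\ell\vr$ and $h=\ell\vr$ on almost all of the ball. For large $\lambda$, the result belongs to $\mathcal X_0$ by \eqref{wave} and Step 1, and it converges weakly-$*$ to $z$. In the limit $\lambda\to\infty$, the functional $I$ decreases by
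\[
\frac12\sum_{\rm balls}\int\exp(t)\frac{h^2|v_1-v_2|^2}\vr\ge c\int_Q\exp(t)\,\vr\,{\rm Var}[z]^2\ge cI[z]^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

We conclude by the category argument of \cite{DS1,DS2}. Let $\mathcal X$ be the weak-$*$ closure of $\mathcal X_0$ in $L^\infty(Q)$. It is a compact metrizable space. Every $z\in\mathcal X$ solves \eqref{lin} and satisfies $z/\vr\in\overline\cU$ a.e., and $\mathsf E[z]=\mathsf E[\bar z]$ for a.e. $t$.

Along a convergent sequence, \eqref{lin} and the Arzel\`a--Ascoli theorem show that the momenta converge weakly at each time. So the quadratic term in $\mathsf P$ passes to the limit. By c) and Lemma \ref{Lsub},
\begin{equation}\label{fin}
\mathsf P[z]\ge\mathsf P[\bar z]-\Gamma\theta/2\ge\mathsf E[\bar z]'\qquad\text{for a.e. }t<0\text{ and all }z\in\mathcal X.
\end{equation}

The functional $I\ge0$ is upper semicontinuous on $\mathcal X$. By Baire's theorem it has a point of continuity $z$. Approximating $z$ by elements of $\mathcal X_0$ and applying Lemma \ref{Losc} to them gives $I[z]\le I[z]-cI[z]^2$. Hence $I[z]=0$.

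At almost every point, $z/\vr$ is therefore an average of $Z$ over a probability measure of zero variance. This means that $z=\vr Z(\vu)$ with $|\vu|\le2$. Thus $[\vr,\vu]$ is a weak solution that satisfies i). Its momentum is weakly continuous in time, and integrating \eqref{fin} gives ii).

Finally, the continuity equation shows that $V=e+\eta\theta P_0\xi$. The identity $\mathsf E[z]=\mathsf E[\bar z]$ then gives, for a.e. $t$,
\[
\int\vr|\vu-V|^2\dd x=\theta\int\mu\tr\bC+O(\theta^2),\qquad \cF[\vr]-\inf\cF=\cW(\theta\xi)-\cW(0)=O(\theta^2).
\]
This proves iii). \qed

\end{document}
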